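\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,asymmetric]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Non-uniqueness for surface growth]{Non-uniqueness in the critical space for a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
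\subjclass[2020]{35A02, 35B33, 35B65, 35D30, 35K55}
\keywords{surface growth, critical space, non-uniqueness, convex integration, regularity}
\begin{abstract}
Weak solutions of the one-dimensional surface growth model are not unique in the
critical space $C([0,T];\dot H^{1/2})$, whatever the initial datum. In fact,
every continuous curve in $\dot H^{1/2}$ is a uniform limit of weak solutions of
the unforced equation which have the same endpoints and are smooth outside a set
of times of dimension at most $3/4$. The result is sharp in two ways. The space
$C([0,T];\dot B^{1/2}_{2,q})$ is a class of uniqueness if and only if $q=1$, and
uniqueness in $C([0,T];\dot H^{1/2})$ is restored as soon as the slope belongs
to $L^p_{t,x}$ for some $p>2$.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is about the uniqueness problem for the surface growth model
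\begin{equation}\label{e:SG}
\partial_t h=-\partial_x^4h-\partial_x^2(\partial_xh)^2,
\end{equation}
where $h$ is a real function of mean zero on the circle $\T=\R/2\pi\Z$. Any other
period reduces to this one by scaling. The equation arises in the deposition of
amorphous films \cite{RLH00}; see \cite{BR15} for a survey.

Although \eqref{e:SG} is scalar and one-dimensional, it has the same gap between
energy and scaling as the three-dimensional Navier--Stokes equations. Bl\"omker
and Romito \cite{BR09} developed this analogy and proved local well-posedness in
the critical space $\dot H^{1/2}$. They also put forward the principle that a
solution which stays bounded in a critical space should be unique and free of
blow-up \cite[Section 3.2]{BR09}. We show that for weak solutions the principle
fails in $\dot H^{1/2}$ itself, and we locate the threshold at which it becomes
true.

\subsection{Existence and uniqueness of solutions}

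As in \cite{BR12}, a \emph{weak solution} on $[0,T]$ is a function
$h\in L^2(0,T;\dot H^1)$ which solves \eqref{e:SG} in distributions. This is
exactly the regularity which makes $h_x^2$ integrable. A weak solution is
continuous with values in $H^{-3}$, so it has a value at every time. In
\cite{BR09} the same term denotes a smaller class. To keep the two apart, we
call $h$ an \emph{energy solution} if in addition
\[
|h(t)|_{L^2}^2+2\int_0^t|h_{xx}(s)|_{L^2}^2\,ds\le|h(0)|_{L^2}^2
\qquad\text{for all }t .
\]

Global energy solutions exist for all data in $L^2$ \cite{SW05}. For data in
$\dot H^{1/2}$ there is a maximal solution in $C([0,T_\bullet);\dot H^{1/2})$
which is smooth for $t>0$. We call it the \emph{classical solution}. It is an
energy solution, it is global for small data, and every energy solution with the
same datum agrees with it on $[0,T_\bullet)$ \cite[Section 2]{BR09}. The local
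theory was extended to a larger critical space in \cite{BR12}. Partial regularity
and local regularity criteria were obtained in \cite{OR19,Oz19,BOS21,CLW26}.
These uniqueness and regularity results all assume either the energy class or an
auxiliary norm in which a fixed point argument closes. We know of no earlier
example of non-uniqueness for \eqref{e:SG} from smooth data.

\subsection{Results}

In Section~\ref{s:critical} we prove that \emph{weak solutions are dense in
$C([0,T];\dot H^{1/2})$}, and that their values at both ends of the time interval
can be prescribed exactly (Theorem~\ref{t:main}). The solutions are smooth outside
a compact set of times of Hausdorff dimension at most $\frac34$. In particular:
\begin{itemize}
\item every datum in $\dot H^{1/2}$, smooth or not, has a continuum of global weak
      solutions in $C([0,\infty);\dot H^{1/2})$;
\item a flat surface can start to move by itself and become flat again, while its
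      critical norm stays as small as we please.
\end{itemize}
This is a point where the analogy with Navier--Stokes ends, since there
$C([0,T];\dot H^{1/2})\subset C([0,T];L^3)$ is a class of uniqueness
\cite{FLT00}.

In Section~\ref{s:reg} we show that there is no room for improvement on the two
natural scales. Theorem~\ref{t:main} holds in every critical Besov space
$\dot B^{1/2}_{2,q}$ with $1<q<\infty$, whereas uniqueness holds for $q=1$. More
generally, continuous weak solutions are unique and smooth. This confirms, with
no assumption on the energy, the conjecture made for continuous solutions in
\cite[Section 3.1]{BR09}. Moreover, a weak solution in $C([0,T];\dot H^{1/2})$ is
unique and smooth as soon as $h_x\in L^p((0,T)\times\T)$ for some $p>2$.

\begin{remark}
The non-classical solutions constructed here are not energy solutions. We do not
decide whether classical solutions can blow up, nor whether energy solutions are
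unique for all time. The conjecture of \cite[Section 3.1]{BR09} for solutions
which are merely bounded is also left open.
\end{remark}

\subsection{A balance law}

We explain the idea informally. Consider the equation with a stress $R\ge0$,
\begin{equation}\label{e:sub}
h_t+h_{xxxx}+(h_x^2+R)_{xx}=0 .
\end{equation}
Testing with $-\partial_x^{-2}h$ gives
\begin{equation}\label{e:balance}
\frac12\frac{d}{dt}|\partial_x^{-1}h|_{L^2}^2+\int_\T h_x^2\,dx
=\int_\T h\,(h_x^2+R)\,dx .
\end{equation}
For $R=0$, this says that a solution can leave the flat state only by reaching
height $1$. It is the source of uniqueness for continuous solutions.

Now let a short, concentrated pulse of stress raise a bump of small height $a$.
By \eqref{e:balance}, the decaying bump produces an amount $\iint h_x^2$ comparable
to $a\iint R$. Seen from larger scales, $h_x^2$ acts just like $R$. Hence a given
stress can be imitated by a train of pulses whose total mass is smaller by a
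factor $1-ca$. We repeat this with heights $a_1,a_2,\dots$ at rapidly decreasing
scales. The stress disappears in the limit if $\sum a_k=\infty$. The pulses of one
generation are fired one at a time, so the $\dot H^{1/2}$ norm only sees
$(\sum a_k^2)^{1/2}$. The choice $a_k\sim1/k$ meets both requirements.

\subsection{Related constructions}

The use of subsolutions follows the convex integration method of De Lellis and
Sz\'ekelyhidi \cite{DS09}, which was brought to Navier--Stokes by Buckmaster and
Vicol \cite{BV19}. Confining the stress to short time intervals, in order to keep
the singular times small, is an idea of \cite{BCV22,CL22}. Concentrated blocks used
one at a time appear in \cite{BCK24}. Non-uniqueness by a cascade from high to low
frequencies goes back to Christ \cite{Ch05}, and viscously decaying blocks drive
the constructions of \cite{CP25,CDP25}. Fujii \cite{Fu26} has classified the
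critical Besov classes of uniqueness for Navier--Stokes, using stationary
solutions. For recent convex integration in one space dimension see \cite{GMPR26}.

For second order equations, non-uniqueness at critical regularity is known to come
from singular steady states \cite{NS85}, or from singular measures through the
Cole--Hopf transformation \cite{ADP08}. Neither is available for \eqref{e:SG},
whose stationary weak solutions vanish. The particular feature of our scheme is
that each step removes only a vanishing fraction of the stress. This is what allows
it to reach the critical space, with small norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-uniqueness in a critical space}\label{s:critical}

Equation \eqref{e:SG} is invariant under $h(t,x)\mapsto h(\lambda^4t,\lambda x)$.
A space of profiles is critical if its norm, computed on the line, is unchanged by
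dilations. Examples are $L^\infty$, $\dot H^{1/2}$ and the Besov spaces
$\dot B^{1/2}_{2,q}$.

\subsubsection{Function spaces}

For $u$ of mean zero with Fourier coefficients $u_n$, and for $1\le q<\infty$, put
\[
\beta_j(u)=\Bigl(\sum_{2^j\le|n|<2^{j+1}}|n|\,|u_n|^2\Bigr)^{1/2},
\qquad
|u|_{B_q}=\Bigl(\sum_{j\ge0}\beta_j(u)^q\Bigr)^{1/q}.
\]
Thus $B_q=\dot B^{1/2}_{2,q}$ and $B_2=\dot H^{1/2}$. We have
$\beta_j(u)\le C\min\{2^{j/2}|u|_{L^2},2^{-j/2}|u_x|_{L^2}\}$, and the sum of
$|u_n|$ over the $j$-th block is at most $C\beta_j(u)$. Hence $B_1\subset C(\T)$
and, with $A=\partial_x^4$,
\begin{gather}
|u|_{B_q}\le|u|_{B_1}\le C|u|_{L^2}^{1/2}|u_x|_{L^2}^{1/2},\label{e:interp}\\
|\partial_x^j\e^{-tA}u|_{L^\infty}\le Ct^{-j/4}|u|_{B_q},\qquad j=1,2.\label{e:Bsmooth}
\end{gather}

Let $K(t,x)$ be the kernel of $\e^{-tA}$, and set $k=\partial_x^3K$ and
$d(x)=|\e^{\im x}-1|$. For $f$ vanishing before some initial time we write
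\[
\G f(t)=-\int_{-\infty}^t\partial_x^2\e^{-(t-s)A}f(s)\,ds,
\qquad\text{so that}\qquad
\partial_x\G f(t)=-\int_{-\infty}^tk(t-s)*f(s)\,ds .
\]
Every weak solution satisfies $h(t)=\e^{-tA}h(0)+\G(h_x^2)(t)$, as one sees on
each Fourier mode. By Lemma~\ref{l:kernel},
\begin{equation}\label{e:G}
|\partial_x\G f(t)|_{L^2}\le C\int_{-\infty}^t(t-s)^{-7/8}|f(s)|_{L^1}\,ds .
\end{equation}
In this section $C$ and $c$ denote positive absolute constants.

\subsection{Density of weak solutions}

\begin{theorem}\label{t:main}
Let $1<q<\infty$, $T>0$, $\eps>0$ and $v\in C([0,T];B_q)$. There is a weak
solution $h\in C([0,T];B_q)$ of \eqref{e:SG} such that
\begin{enumerate}
\item $h(0)=v(0)$ and $h(T)=v(T)$,
\item $\sup_{t\in[0,T]}|h(t)-v(t)|_{B_q}\le\eps$,
\item $h$ is $C^\infty$ on $([0,T]\setminus\Sigma)\times\T$, where $\Sigma$ is a
      compact set of Hausdorff dimension at most $\frac34$.
\end{enumerate}
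\end{theorem}

\begin{corollary}\label{c:main}
Let $h_0,h_1\in\dot H^{1/2}$, and let $y$ be the classical solution with datum
$h_0$ and maximal time $T_\bullet$. Given $0\le T_1<T_\bullet$ and $T_1<T_2<T_3$,
there is a weak solution $h\in C([0,\infty);\dot H^{1/2})$ with
\[
h=y\ \text{ on }[0,T_1],\qquad h(T_2)=h_1,\qquad h=0\ \text{ on }[T_3,\infty).
\]
Moreover, there are non-zero weak solutions with compact support in time and
arbitrarily small norm in $C([0,\infty);\dot H^{1/2})$.
\end{corollary}

\begin{proof}
Weak solutions on adjacent intervals with matching values join to a weak solution.
Apply Theorem~\ref{t:main} with $q=2$ to the segments from $y(T_1)$ to $h_1$ and
from $h_1$ to $0$. For the last claim take $h_0=0$, and take $h_1\ne0$ and $\eps$
small.
\end{proof}

The proof of Theorem~\ref{t:main} occupies the rest of the section. We first study
a single pulse. Then we use a train of pulses to reduce a given stress, and finally
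we iterate.

\begin{definition}
A \emph{subsolution} on a time interval $J$ is a pair $(h,R)$ of smooth functions
on $J\times\T$ which solves \eqref{e:sub}, with $h$ of mean zero and $R\ge0$.
\end{definition}

\subsection{A single pulse}

Fix $\rho\in C_c^\infty((0,1)\times(-1,1))$ with $\rho\ge0$ and $\iint\rho=1$. For
$a,\ell\in(0,1]$ define, for $t\in\R$ and $|x|\le\pi$,
\[
r(t,x)=a\ell^{-2}\rho(t/\ell^4,x/\ell),\qquad\text{so that}\qquad\iint r=a\ell^3 .
\]
Let $\theta$ be the maximal smooth solution of \eqref{e:sub} with stress $r$ which
vanishes for $t\le0$ (Lemma~\ref{l:local}). Put
\[
\sigma=r+\theta_x^2,\qquad m=\iint\sigma,\qquad
\omega(t)=\ell^3(\ell^4+t)^{-7/8}.
\]
Thus $\theta=\G\sigma$, and $m$ is the mass of the stress which the pulse imitates.

\begin{lemma}\label{l:pulse}
There is $a_0>0$ such that, for $a\le a_0$ and $\ell\le1$, the solution $\theta$
is global and satisfies for all $t\ge0$
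\begin{gather}
|\theta_x(t)|_{L^2}\le Ca\,\omega(t),\qquad
|\sigma(t)|_{L^1}\le Ca\,\omega(t)^2,\label{e:p1}\\
|\theta(t)|_{L^2}+|d\,\theta_x(t)|_{L^2}\le Ca\ell^{1/2},\qquad
|\theta(t)|_{B_1}\le Ca .\label{e:p2}
\end{gather}
Moreover,
\begin{equation}\label{e:p3}
\iint\bigl(t^{1/4}+d(x)\bigr)\sigma\le Ca\ell^4,
\qquad (1+ca)\,a\ell^3\le m\le Ca\ell^3 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{l:conv} gives
\begin{equation}\label{e:omega}
\int_0^t(t-s)^{-7/8}\omega(s)^2\,ds\le C\omega(t).
\end{equation}
Let $M(t)=\sup_{0\le s\le t}|\theta_x(s)|_{L^2}/\omega(s)$. Since
$|r(s)|_{L^1}\le Ca\,\omega(s)^2$, estimates \eqref{e:G} and \eqref{e:omega} yield
$M\le C(a+M^2)$. The function $M$ is continuous and $M(0)=0$, so $M\le Ca$ if $a_0$
is small. This proves \eqref{e:p1}, and $\theta$ is global by Lemma~\ref{l:local}.

Put $\tilde\omega(t)=\ell^3(\ell^4+t)^{-5/8}\le\ell^{1/2}$. By
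Lemmas~\ref{l:conv} and \ref{l:kernel},
\[
|\theta(t)|_{L^2}\le C\int_0^t(t-s)^{-5/8}|\sigma(s)|_{L^1}\,ds\le Ca\,\tilde\omega(t).
\]
Next let $\tilde M(t)=\sup_{0\le s\le t}|d\,\theta_x(s)|_{L^2}/\tilde\omega(s)$.
For $s\le t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:dsigma}
|d\,\sigma(s)|_{L^1}\le Ca\bigl(1+\tilde M(t)\bigr)\ell^6(\ell^4+s)^{-3/2}.
\end{equation}
Since $d(x)\le d(x-y)+d(y)$, the same two lemmas show that
\begin{align*}
|d\,\theta_x(t)|_{L^2}
&\le C\int_0^t\bigl((t-s)^{-5/8}|\sigma(s)|_{L^1}+(t-s)^{-7/8}|d\,\sigma(s)|_{L^1}\bigr)\,ds\\
&\le Ca\,\tilde\omega(t)+Ca\bigl(1+\tilde M(t)\bigr)\ell\,\omega(t).
\end{align*}
As $\ell\omega\le\tilde\omega$, we get $\tilde M\le Ca$ for small $a_0$. This is
the first bound in \eqref{e:p2}. The second follows from \eqref{e:interp} and
$\omega\le\ell^{-1/2}$. Integrating \eqref{e:p1} and \eqref{e:dsigma} in time gives
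the upper bounds in \eqref{e:p3}.

It remains to bound $m$ from below. Let $\ell^4\le t\le2\ell^4$ and
$1\le n\le1/\ell$. On the support of $r$ we have $\cos nx\ge\cos1$, so the $n$-th
Fourier coefficient of $\partial_x\G r(t)$ has modulus at least $cn^3a\ell^3$.
Therefore $|\partial_x\G r(t)|_{L^2}\ge ca\ell^{-1/2}$. On the other hand,
$|\partial_x\G(\theta_x^2)(t)|_{L^2}\le Ca^2\ell^{-1/2}$ by \eqref{e:omega}. For
small $a_0$ we obtain $|\theta_x(t)|_{L^2}\ge ca\ell^{-1/2}$ on this time interval,
and so $m-a\ell^3=\iint\theta_x^2\ge ca^2\ell^3$.
\end{proof}

\subsection{Reduction of the stress}

The next proposition is the core of the paper. It is essential that its constants
do not depend on the subsolution.

\begin{proposition}\label{p:step}
There are absolute constants $a_*,c_*\in(0,1)$ and $C_*>0$ with the following
property. Let $J=(t_-,t_+)$ be a bounded interval, and let $(h,R)$ be a
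subsolution on $\bar J$ such that $R$ vanishes near $t_\pm$ and $\mu=\iint R>0$.
Let $0<a\le a_*$. Then for all small $\ell>0$ there is a subsolution
$(h+g_\ell,R_\ell)$ on $\bar J$ such that, as $\ell\to0$,
\begin{enumerate}
\item $g_\ell$ vanishes near $t_\pm$, and $R_\ell$ has compact support in
      $I_\ell\times\T$, where $I_\ell$ is a union of $O(\ell^{-3})$ open intervals
      of length $\ell^4$ whose closures are disjoint and lie in $J$;
\item $\sup_t|g_\ell(t)|_{L^2}=o(1)$ and $\sup_t|g_\ell(t)|_{B_1}\le C_*a+o(1)$;
\item $\iint R_\ell\le(1-c_*a)\mu+o(1)$;
\item $\iint\bigl((\partial_xg_\ell)^2+R_\ell\bigr)\le\mu+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbols $O(\cdot)$ and $o(1)$ refer to $\ell\to0$. They may depend on $J$, $h$,
$R$ and $a$, and they are uniform in time. We extend $R$ by zero outside $J$. Let
$[b_-,b_+]\subset J$ contain the time support of $R$. With $m$ as in
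Lemma~\ref{l:pulse}, put
\[
\Lambda=\max_t|R(t)|_{L^1},\qquad \Delta=m/\Lambda,\qquad N=\lfloor\mu/m\rfloor .
\]
By \eqref{e:p3}, both $\Delta$ and $1/N$ are comparable to $\ell^3$, and
$a\ell^3\le\Lambda\Delta$.

\emph{Step 1: placing the pulses.}
For $1\le i\le N$ let $t_i$ be the first time at which
$\int_{t_-}^t|R(s)|_{L^1}\,ds=im$. Then $t_i\in[b_-,b_+]$ and
$t_{i+1}-t_i\ge\Delta$.

Cut $(t_-,t_+]$ and $\T$ into half-open intervals of length between $\ell$ and
$2\ell$. This divides space-time into $O(\ell^{-2})$ rectangles, arranged in time
slabs. In each slab, $m$ times the number of $t_i$ differs from the mass of $R$ by
at most $m$. We share these indices among the rectangles of the slab in proportion
to the mass of $R$, rounding up or down, and we choose $x_i$ so that $(t_i,x_i)$
lies in the assigned rectangle. The measures $m\sum_i\delta_{(t_i,x_i)}$ and
$R\,dt\,dx$ then give each rectangle the same mass, up to an error $2m$.

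Let $\theta_i$, $r_i$, $\sigma_i$ be the translates of $\theta$, $r$, $\sigma$ by
$(t_i,x_i)$. Let $\phi$ be a function on $\R\times\T$, and let $\|\phi\|$ be the
sum of its supremum norm and its Lipschitz constant. By \eqref{e:p3},
$|\iint\phi\,\sigma_i-m\phi(t_i,x_i)|\le C\ell^4\|\phi\|$. Summing over $i$ and over
the rectangles, we find
\begin{equation}\label{e:weak}
\Bigl|\iint\phi\Bigl(\sum_i\sigma_i-R\Bigr)\Bigr|\le O(\ell)\,\|\phi\| .
\end{equation}

\emph{Step 2: only the last pulse is visible.}
Let $i(t)$ be the largest index with $t_i\le t$. If there is none, put $i(t)=0$,
$\theta_0=0$ and $\sigma_0=0$. Define
\[
P=\G\Bigl(\sum_i\sigma_i-R\Bigr),\qquad
\Theta(t)=\theta_{i(t)}(t),\qquad Q=P-\Theta .
\]
We claim that
\begin{equation}\label{e:Q}
\sup_{t\in\bar J}|Q_x(t)|_{L^2}=o(1).
\end{equation}
Fix $t$ and write $i=i(t)$. Then
\[
Q_x(t)=-\int_{-\infty}^tk(t-s)*\Bigl(\sum_{j<i}\sigma_j-R\Bigr)(s)\,ds .
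\]
Given $\delta>0$, take a smooth $\eta:\R\to[0,1]$ which vanishes on
$(-\infty,\delta]$ and equals $1$ on $[2\delta,\infty)$. We split the integral
using $\eta(t-s)$ and $1-\eta(t-s)$.

For the first part apply \eqref{e:weak} to $\phi(s,y)=\eta(t-s)k(t-s,x-y)$, whose
norm is bounded in terms of $\delta$ alone. The pulses $j>i$ do not meet the
support of $\phi$, and the pulse $j=i$ contributes at most $m\|\phi\|$. So for
fixed $\delta$ this part is $O(\ell)$, uniformly in $t$ and $x$.

The $L^2$ norm of the second part is at most
\[
C\int_{t-2\delta}^t(t-s)^{-7/8}\Bigl(\Lambda+\sum_{j<i}|\sigma_j(s)|_{L^1}\Bigr)\,ds .
\]
By \eqref{e:p1}, the indices with $t-t_j>4\delta$ contribute
$N\,O(\ell^6)=O(\ell^3)$ for fixed $\delta$. For the other indices we use
\eqref{e:omega} and $t-t_j\ge(i-j)\Delta$. Their contribution is at most
\[
Ca\ell^3\sum_{1\le n\le4\delta/\Delta}(n\Delta)^{-7/8}
\le Ca\ell^3\Delta^{-1}\delta^{1/8}\le C\Lambda\delta^{1/8}.
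\]
Thus $\limsup_{\ell\to0}\sup_t|Q_x(t)|_{L^2}\le C\Lambda\delta^{1/8}$ for every
$\delta$, which proves \eqref{e:Q}.

\emph{Step 3: an exact solution.}
Let $\tilde h$ be the maximal smooth solution of \eqref{e:sub} with stress
$\sum_ir_i$ and $\tilde h(t_-)=h(t_-)$. Write $\tilde h=h+P+z$. Subtracting the
Duhamel formulae gives $z=\G(\tilde h_x^2-h_x^2-\sum_j(\partial_x\theta_j)^2)$,
that is,
\begin{equation}\label{e:z}
z=\G\bigl(2(h_x+\Theta_x+Q_x)z_x+z_x^2+f\bigr),
\end{equation}
where
\[
f=2h_x\Theta_x+2(h_x+\Theta_x)Q_x+Q_x^2-\sum_{j<i(t)}(\partial_x\theta_j)^2 .
\]
For $p=1,2$ put
$[u]_p=\sup_{t\in\bar J}\int_{t_-}^t(t-s)^{-7/8}|u(s)|_{L^p}\,ds$. We show that
\begin{equation}\label{e:brackets}
[\Theta_x]_2\le Ca+o(1),\qquad [f]_1=o(1).
\end{equation}

By \eqref{e:p1},
\[
|\Theta_x(s)|_{L^2}\le Ca\ell^3\Delta^{-7/8}
+Ca\sum_j\omega(s-t_j)\mathbf 1_{[t_j,t_j+\Delta]}(s).
\]
The first term is $O(\ell^{3/8})$. In the sum, consider the contribution of each
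$j$ to the integral at time $t$. Since $\omega(s)\le s^{-1/8}$ and
$\int_0^\tau(\tau-s)^{-7/8}s^{-1/8}\,ds$ does not depend on $\tau$, each of the
indices $i(t)$ and $i(t)-1$ contributes at most $Ca$. For $j\le i(t)-2$ we have
$t-s\ge(i(t)-j-1)\Delta$, and $\int_0^\Delta\omega\le8\ell^3\Delta^{1/8}$. Together
these indices contribute at most
\[
C\ell^3\Delta^{1/8}\sum_{n=1}^N(n\Delta)^{-7/8}=O(\ell^{3/8}).
\]
This proves the first bound in \eqref{e:brackets}.

For the second, split $\T$ according to whether $d(x-x_{i(s)})$ is smaller or larger
than $\ell^{1/2}$. The Cauchy--Schwarz inequality and \eqref{e:p2} give
\[
|\Theta_x(s)|_{L^1}\le C\ell^{1/4}\bigl(|\Theta_x(s)|_{L^2}+1\bigr),
\]
so $[h_x\Theta_x]_1=O(\ell^{1/4})$. The terms of $f$ which contain $Q_x$ are $o(1)$
by \eqref{e:Q} and the first bound. Finally,
\[
\sum_{j<i(s)}|\partial_x\theta_j(s)|_{L^2}^2
\le C\ell^6\sum_{n\ge1}(n\Delta)^{-7/4}=O(\ell^{3/4}).
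\]

Now let $Z(t)=\sup_{t_-\le s\le t}\e^{-\lambda(s-t_-)}|z_x(s)|_{L^2}$. From
\eqref{e:G}, \eqref{e:Q}, \eqref{e:z} and \eqref{e:brackets} we obtain
\[
Z\le C\Bigl(\lambda^{-1/8}\sup_t|h_x(t)|_{L^2}+a+o(1)\Bigr)Z+C_{J,\lambda}Z^2+o(1).
\]
Choose the absolute constant $a_*\le a_0$ so that $Ca_*\le\frac14$ here. Then choose
$\lambda$, depending on $h$, so that the coefficient of $Z$ is at most $\frac12$ for
small $\ell$. Since $Z$ is continuous and $Z(t_-)=0$, it follows that $Z=o(1)$ as
long as $\tilde h$ exists. By Lemma~\ref{l:local}, $\tilde h$ exists on all of
$\bar J$. The difference $g=\tilde h-h$ vanishes for $t\le b_-$, and
\begin{equation}\label{e:g}
\sup_{t\in\bar J}|(g-\Theta)_x(t)|_{L^2}=o(1).
\end{equation}

\emph{Step 4: returning to $h$.}
Fix $b\in(b_+,t_+)$. For small $\ell$, both $h$ and $\tilde h$ solve \eqref{e:SG}
on $[b,t_+]$. On this interval $|g_x|_{L^2}=o(1)$, by \eqref{e:p1} and \eqref{e:g}.
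Let $\chi(t)$ be smooth and non-increasing from $1$ to $0$, with $\chi'$ compactly
supported in $(b,b+\ell^4)$. Let $G=\partial_x^{-2}g$ have mean zero, and let
$\gamma=\max_{[b,t_+]\times\T}|G|$, so that $\gamma=o(1)$. Define
\[
g_\ell=\chi g,\qquad
R_\ell=\sum_ir_i+|\chi'|(G+\gamma)+\chi(1-\chi)g_x^2 .
\]
Clearly $R_\ell\ge0$. For $t\le b$ we have $h+g_\ell=\tilde h$. For $t\ge b$, the
function $u=h+\chi g$ satisfies
\[
u_t+u_{xxxx}+(u_x^2)_{xx}=\chi'g-\chi(1-\chi)(g_x^2)_{xx}=-\partial_x^2R_\ell .
\]
So $(h+g_\ell,R_\ell)$ is a subsolution, and $\iint R_\ell=Na\ell^3+o(1)$.

Property (1) holds with the intervals $(t_i,t_i+\ell^4)$ and $(b,b+\ell^4)$,
because $\Delta>\ell^4$ for small $\ell$. Property (2) follows from \eqref{e:g},
\eqref{e:p2} and \eqref{e:interp}. Property (3) follows from
$Na\ell^3\le Nm/(1+ca)\le\mu/(1+ca)$. Finally
$\iint\Theta_x^2\le N(m-a\ell^3)\le\mu-Na\ell^3$, which together with \eqref{e:g}
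gives (4).
\end{proof}

\subsection{Removal of the stress}

\begin{proposition}\label{p:iter}
Let $1<q<\infty$ and $\eps>0$. Let $J$ be a bounded open interval, and let
$(h_0,R_0)$ be a subsolution on $\bar J$ such that $R_0$ vanishes near
$\partial J$. There is a weak solution $h\in C(\bar J;B_q)$ of \eqref{e:SG} which
equals $h_0$ near $\partial J$ and satisfies
\[
\sup_t|h-h_0|_{B_q}\le\eps,\qquad \iint(h-h_0)_x^2\le\iint R_0+\eps .
\]
It is smooth outside a compact set of times of Hausdorff dimension at most
$\frac34$.
\end{proposition}

\begin{proof}
Let $a_n=\alpha/n$, where $\alpha\in(0,a_*]$ is so small that
$\sum_{n\ge1}(2C_*a_n)^q\le\eps^q$. This is possible because $q>1$. Put $I_0=J$.

We construct subsolutions $(h_n,R_n)$ and finite unions $I_n$ of open intervals,
such that $R_n$ has compact support in $I_n\times\T$. Write $\mu_n=\iint R_n$. If
$\mu_{n-1}=0$ we stop and take $h=h_{n-1}$; the required bounds then follow from
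(c) and (d) below. Otherwise we apply Proposition~\ref{p:step} on each component of
$I_{n-1}$ on which $R_{n-1}$ does not vanish identically, with $a=a_n$ and a common
$\ell=\ell_n\le1/n$. We let $I_n$ be the union of the new intervals. For $\ell_n$
small enough we have, for all $j<n$:
\begin{enumerate}
\item[(a)] $h_n=h_{n-1}$ outside a compact subset of $I_{n-1}$, we have
  $\bar I_n\subset I_{n-1}$, and $I_n$ consists of at most $\ell_n^{-3-1/n}$
  intervals of length $\ell_n^4$;
\item[(b)] $\mu_n\le(1-\frac12c_*a_n)\mu_{n-1}$;
\item[(c)] $\sup_t|h_n-h_j|_{B_q}^q\le\sup_t|h_{n-1}-h_j|_{B_q}^q+(2C_*a_n)^q$;
\item[(d)] $\iint(h_n-h_j)_x^2\le\iint(h_{n-1}-h_j)_x^2+\mu_{n-1}-\mu_n+2^{-n}\eps$.
\end{enumerate}
Indeed, (a) and (b) come from properties (1) and (3). For the other two, let
$u=h_{n-1}-h_j$, which is a fixed smooth function, and let $g=h_n-h_{n-1}$. Given
$\delta>0$, choose $i_0$ such that $\sum_{i\ge i_0}\beta_i(u(t))^q\le\delta^q$ for
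all $t$. By property (2), $\beta_i(g(t))\to0$ uniformly in $t$ for each $i<i_0$.
Hence
\[
|u+g|_{B_q}^q\le|u|_{B_q}^q+(\delta+C_*a_n)^q+o(1),
\]
and (c) follows on taking $\delta<C_*a_n$. Similarly,
$\iint u_xg_x=-\iint u_{xx}g=o(1)$, so property (4) gives (d).

Since $\sum a_n=\infty$, (b) implies $\mu_n\to0$. Summing (c) and (d) over $n$ from
$j+1$ onwards shows that $(h_n)$ is a Cauchy sequence in $C(\bar J;B_q)$ and in
$L^2(J;\dot H^1)$. The case $j=0$ gives the stated bounds for the limit $h$. As
$(\partial_xh_n)^2+R_n\to h_x^2$ in $L^1$, this limit is a weak solution.

By (a), $h=h_n$ outside $\bar I_n$. So $h=h_0$ near $\partial J$, and $h$ is smooth
outside the compact set $\bigcap_n\bar I_n$. For $s>\frac34$ this set has zero
$s$-dimensional Hausdorff measure, because $\ell_n^{4s-3-1/n}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For a function $u$ of mean zero put $E(u)=\partial_x^{-2}u_t+u_{xx}+u_x^2$. Then
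$u_t+u_{xxxx}+(u_x^2)_{xx}=\partial_x^2E(u)$.

First approximate $v$, within $\eps$, by a curve $v_1\in C^\infty([0,T];B_q)$ with
the same endpoints. Put $v_2(t)=\e^{-\delta t(T-t)A}v_1(t)$. For small $\delta$,
this is a continuous curve in $B_q$ within $\eps$ of $v_1$, again with the same
endpoints. It is smooth on $(0,T)\times\T$, and by \eqref{e:Bsmooth}
\[
|E(v_2)(t)|_{L^\infty}+|\partial_xv_2(t)|_{L^\infty}^2
\le C_{v_1,\delta,T}\bigl(t(T-t)\bigr)^{-1/2}.
\]
The right-hand side is integrable on $(0,T)$.

Next choose an increasing sequence $(s_n)_{n\in\Z}$ in $(0,T)$ with limits $0$ and
$T$. We modify $v_2$ so that it solves \eqref{e:SG} near each $s_n$. Let $\tau>0$
be small, and let $y$ be the smooth solution of \eqref{e:SG} which equals $v_2$ at
time $s_n-2\tau$. By Lemma~\ref{l:local}, it exists on $[s_n-2\tau,s_n+2\tau]$, with
bounds on all derivatives which are uniform as $\tau\to0$. In particular
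$y-v_2=O(\tau)$ in $C^2(\T)$ on this interval. Replace $v_2$ by
\[
v_2+\zeta\Bigl(\frac{t-s_n}{\tau}\Bigr)(y-v_2),
\qquad\zeta\in C_c^\infty(-2,2),\quad\zeta=1\text{ on }[-1,1].
\]
The change is $O(\tau)$ in $B_q$. On the modified interval, $E$ and the slope stay
bounded uniformly in $\tau$. Choosing $\tau=\tau_n$ small enough for each $n$, we
obtain a smooth function $h_0$ on $(0,T)\times\T$ which solves \eqref{e:SG} near
every $s_n$. It differs from $v_2$ by at most $2^{-|n|}\eps$ in $B_q$ on the $n$-th
modified interval, and
\[
\int_0^T\bigl(|E(h_0)|_{L^\infty}+|\partial_xh_0|_{L^\infty}^2\bigr)\,dt<\infty .
\]

Let $E^\circ$ be $E(h_0)$ minus its spatial mean. It vanishes near every $s_n$.
Choose a smooth integrable function $\psi(t)\ge|E^\circ(t)|_{L^\infty}$ which also
vanishes near every $s_n$, and put $R_0=\psi-E^\circ$. Then $(h_0,R_0)$ is a
subsolution on $(0,T)$, and $\iint R_0<\infty$.

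Apply Proposition~\ref{p:iter} on each $(s_n,s_{n+1})$ with $2^{-|n|}\eps$ in place
of $\eps$, and join the resulting solutions. We get a function
$h\in L^2(0,T;\dot H^1)$ which solves \eqref{e:SG} in distributions on
$(0,T)\times\T$. It is continuous in $B_q$ on $(0,T)$, and $|h-v_2|_{B_q}\to0$ as
$t\to0$ and as $t\to T$. This gives (1), and (2) with $4\eps$ in place of $\eps$.
For $\Sigma$ we take $0$, $T$ and the exceptional sets of all the intervals. These
sets accumulate only at $0$ and $T$, so (3) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity and uniqueness}\label{s:reg}

\subsection{Two sharp criteria}

We use the critical norm
$|u|_\B=\sup_{t>0}t^{1/4}|\partial_x\e^{-tA}u|_{L^\infty}$ of \cite{BR12}. Let $\V$
be the closure in this norm of the trigonometric polynomials of mean zero. By
Lemma~\ref{l:kernel} and \eqref{e:Bsmooth}, the continuous functions of mean zero
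and all the spaces $B_q$, $q<\infty$, embed continuously in $\V$. The semigroup
$\e^{-tA}$ is strongly continuous on $\V$.

\begin{theorem}\label{t:unique}
Let $h$ be a weak solution on $[0,T]$ which satisfies one of the following
conditions:
\begin{enumerate}
\item[(a)] $h$ is continuous on $[0,T]\times\T$;
\item[(b)] $h\in C([0,T];\V)$ and $h_x\in L^p((0,T)\times\T)$ for some $p>2$.
\end{enumerate}
Then $h\in C^\infty((0,T]\times\T)$. Two weak solutions with the same datum, each
of which satisfies \textup{(a)} or \textup{(b)}, coincide.
\end{theorem}

Since $B_1\subset C(\T)$, Theorems~\ref{t:main} and \ref{t:unique} together give
the following thresholds.

\begin{corollary}
For $1\le q<\infty$, weak solutions are unique in $C([0,T];\dot B^{1/2}_{2,q})$ if
and only if $q=1$. For $p\ge2$, they are unique in
$C([0,T];\dot H^{1/2})\cap L^p(0,T;W^{1,p})$ if and only if $p>2$.
\end{corollary}

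\begin{remark}
By interpolation, a function in $L^\infty(0,T;\dot H^{1/2})\cap L^2(0,T;\dot H^2)$
has its slope in $L^4((0,T)\times\T)$. So the non-classical solutions of
Corollary~\ref{c:main} lie outside the energy class. They are also unbounded in
$\dot H^s$ for every $s>\frac12$, since otherwise they would be continuous. Thus a
weak solution can be singular while its $\dot H^{1/2}$ norm is continuous and small.
\end{remark}

\subsection{Proof of the criteria}

We compare $h$ with the local solution of \cite{BR12}. For $\tau>0$ let
\[
\|y\|_\tau=\sup_{0<t\le\tau}\bigl(t^{1/4}|y_x(t)|_{L^\infty}+t^{1/2}|y_{xx}(t)|_{L^\infty}\bigr).
\]

\begin{lemma}\label{l:kato}
Let $\mathcal K\subset\V$ be compact. There is $\tau>0$ such that every
$y_0\in\mathcal K$ is the datum of a weak solution $y$ on $[0,\tau]$ which is
smooth for $t>0$ and satisfies
\[
\|y\|_t+|y(t)-\e^{-tA}y_0|_{L^\infty}\to0\qquad\text{as }t\to0 .
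\]
\end{lemma}

\begin{proof}
We have $\|\e^{-\cdot A}y_0\|_\tau\le C|y_0|_\B$. For a trigonometric polynomial the
left-hand side tends to $0$ with $\tau$, so it does so uniformly on $\mathcal K$.
Lemma~\ref{l:kernel}, applied with three derivatives on the kernel, gives
$\|\G(y_x\tilde y_x)\|_\tau\le C\|y\|_\tau\|\tilde y\|_\tau$. With two derivatives
on the kernel it gives $|\G(y_x^2)(t)|_{L^\infty}\le C\|y\|_t^2$. The contraction
principle now yields a solution with $\|y\|_t\le2\|\e^{-\cdot A}y_0\|_t$ for
$t\le\tau$. Solutions with $\sup_tt^{1/4}|y_x(t)|_{L^\infty}<\infty$ are smooth for
$t>0$ by \cite[Section 6]{BR12}.
\end{proof}

\begin{proposition}\label{p:compare}
Let $y$ be as in Lemma~\ref{l:kato}, let $h$ be a weak solution with $h(0)=y_0$,
and put $g=h-y$. Assume that, on some interval $(0,\tau)$, one of the following
holds:
\begin{enumerate}
\item[(a)] $g\in L^\infty(0,\tau;L^2)$, and $g\le\vartheta$ almost everywhere for
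      a constant $\vartheta<1$;
\item[(b)] $h_x\in L^p((0,\tau)\times\T)$ for some $p>2$, and $|g(t)|_\B\to0$ as
      $t\to0$.
\end{enumerate}
Then $g=0$ for small times.
\end{proposition}

\begin{proof}
We have $g=\G F$ with $F=g_x^2+2y_xg_x$. Put $\eta=\|y\|_\tau$. It can be made as
small as we wish by reducing $\tau$.

\emph{Case} (a). We use \eqref{e:balance} for the difference. Let $S_\delta$ be
convolution in $x$ with an even, non-negative mollifier. Then
\[
\frac12\frac{d}{dt}|\partial_x^{-1}S_\delta g|_{L^2}^2+|S_\delta g_x|_{L^2}^2
=\int_\T(S_\delta^2g)\,F\,dx
\le\vartheta|g_x|_{L^2}^2+2\int_\T(S_\delta^2g)\,y_xg_x\,dx .
\]
The last term is bounded by a multiple of $t^{-1/4}|g_x|_{L^2}$, which is
integrable. We integrate in time, let $\delta\to0$ and integrate by parts in $x$.
For $Y=\frac12|\partial_x^{-1}g|_{L^2}^2$ this gives
\[
Y(t)+(1-\vartheta)\int_0^t|g_x|_{L^2}^2\,ds
\le-\int_0^t\!\!\int_\T y_{xx}\,g^2\,dx\,ds
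\le\eta\int_0^ts^{-1/2}|g|_{L^2}^2\,ds .
\]
In particular $M=\sup_{0<t\le\tau}t^{-1/2}Y(t)$ is finite. Using
$|g|_{L^2}^2\le(2Y)^{1/2}|g_x|_{L^2}$ and Young's inequality, we get
\[
Y(t)\le\frac{\eta^2}{2(1-\vartheta)}\int_0^t\frac{Y(s)}{s}\,ds
\le\frac{\eta^2}{1-\vartheta}\,Mt^{1/2}.
\]
Hence $M=0$ once $\eta^2<1-\vartheta$.

\emph{Case} (b). As in Monniaux's uniqueness proof for Navier--Stokes \cite{Mo99},
we use maximal regularity. We may assume $p<4$, so that $y_x\in L^p$ as well. Put
$r=p/2>1$, and let $\|\cdot\|_r$ be the norm of $L^r((0,\tau)\times\T)$. Then
$\|F\|_r<\infty$. The symbol $n^4/(\im\xi+n^4)$ satisfies the hypotheses of the
Marcinkiewicz multiplier theorem, which gives the standard estimate
\[
\|g_{xx}\|_r=\Bigl\|\int_0^tA\e^{-(t-s)A}F(s)\,ds\Bigr\|_r\le C_r\|F\|_r .
\]

We next argue as in Hedberg \cite{He72}. Let $\mathcal M$ be the Hardy--Littlewood
maximal operator in $x$. For almost every time and every $s>0$,
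Lemma~\ref{l:kernel} gives
\[
|g_x|\le|\e^{-sA}g_x|+\int_0^s|k(s')*g_{xx}|\,ds'
\le s^{-1/4}|g|_\B+Cs^{1/4}\mathcal M g_{xx}.
\]
Optimising in $s$ yields $g_x^2\le C|g|_\B\,\mathcal Mg_{xx}$, and so
\[
\|g_x^2\|_r\le C_r\sup_{t\le\tau}|g(t)|_\B\,\|F\|_r .
\]
For the remaining term,
\[
|y_xg_x(t)|_{L^r}\le C\eta\,t^{-1/4}\int_0^t(t-s)^{-3/4}|F(s)|_{L^r}\,ds
=C\eta\int_0^1(1-u)^{-3/4}|F(tu)|_{L^r}\,du .
\]
Since $(1-u)^{-3/4}u^{-1/r}$ is integrable on $(0,1)$, Minkowski's inequality gives
$\|y_xg_x\|_r\le C_r\eta\|F\|_r$. For small $\tau$ we conclude that
$\|F\|_r\le\frac12\|F\|_r$. Hence $F=0$ and $g=0$.
\end{proof}

\begin{remark}
Part (a) applies to the solutions of Corollary~\ref{c:main}. It shows that in every
time interval following the instant at which such a solution leaves the classical
one, it rises above the latter by at least $1$, in the sense of the essential
supremum.
\end{remark}

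\begin{proof}[Proof of Theorem~\ref{t:unique}]
In both cases $\mathcal K=h([0,T])$ is compact in $\V$. Let $\tau$ be given by
Lemma~\ref{l:kato}. Fix $s\in[0,T)$, and let $y$ be the local solution which starts
from $h(s)$ at time $s$.

In case (a), $h-y\to0$ uniformly as $t\downarrow s$. In case (b), $|h-y|_\B\to0$.
By Proposition~\ref{p:compare}, $h=y$ on a maximal interval $[s,s']$ with $s'>s$.
If $s'<\min\{s+\tau,T\}$, we apply the proposition at time $s'$ to both $h$ and $y$.
They then agree beyond $s'$, which is impossible. So $h=y$ on
$[s,\min\{s+\tau,T\}]$.

As $s$ is arbitrary, $h$ is smooth on $(0,T]\times\T$. Given two solutions, we choose
$\tau$ for the union of their ranges. Both then equal the same local solution on
$[0,\tau]$, next on $[\tau,2\tau]$, and so on.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A convolution inequality}

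\begin{lemma}\label{l:conv}
Let $0<\alpha<1<\beta$. For all $\lambda>0$ and $t\ge0$,
\[
\int_0^t(t-s)^{-\alpha}(\lambda+s)^{-\beta}\,ds
\le C_{\alpha,\beta}\,\lambda^{1-\beta}(\lambda+t)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. For $t\le1$ the integral is bounded. For
$t\ge1$, the part $s\le t/2$ is at most $Ct^{-\alpha}$, and the part $s\ge t/2$ is
at most $Ct^{1-\alpha-\beta}\le Ct^{-\alpha}$.
\end{proof}

\section{The semigroup and smooth solutions}

We record two standard facts in the form in which they were used.

\begin{lemma}\label{l:kernel}
For $j\ge1$ and $t>0$,
\[
|\partial_x^jK(t,x)|\le C_j\,t^{-(j+1)/4}\bigl(1+t^{-1/4}d(x)\bigr)^{-2}.
\]
Consequently
\begin{gather*}
|\partial_x^jK(t)|_{L^1}\le C_jt^{-j/4},\qquad
|\partial_x^jK(t)|_{L^2}\le C_jt^{-(2j+1)/8},\\
|d\,k(t)|_{L^2}\le Ct^{-5/8},\qquad
|k(t)*f|\le Ct^{-3/4}\mathcal Mf .
\end{gather*}
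\end{lemma}

\begin{proof}
The kernel is the periodisation of $t^{-1/4}\kappa(t^{-1/4}x)$, where $\kappa$ is
the Schwartz function with Fourier transform $\e^{-\xi^4}$. This gives the pointwise
bound for $t\le1$. For $t\ge1$, the Fourier series of $\partial_x^jK$ decays
exponentially in $t$. The other bounds follow by integration.
\end{proof}

\begin{lemma}\label{l:local}
Given a smooth stress $R$ and a smooth datum of mean zero, equation \eqref{e:sub}
has a unique maximal smooth solution. It can be continued as long as $|h_x|_{L^2}$
stays bounded. If the data and stresses range over bounded subsets of $C^\infty$,
the solutions exist on a common time interval, with uniform bounds on all
derivatives.
\end{lemma}

\begin{proof}
By the Leibniz rule and interpolation,
$|\partial_x^n(u^2)|_{L^1}\le C_n|u|_{L^2}|\partial_x^nu|_{L^2}$. Together with
\eqref{e:G}, this shows that the Duhamel map is a contraction in
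$C([t_0,t_0+\tau];\dot H^{n+1})$ for small $\tau$. It also shows that
$|\partial_x^{n+1}h|_{L^2}$ obeys a linear Volterra inequality with kernel
$C_n(t-s)^{-7/8}|h_x(s)|_{L^2}$. By the singular Gronwall lemma, all Sobolev norms
stay bounded while $|h_x|_{L^2}$ does. Time derivatives are then controlled by the
equation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
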